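# Density estimation under sup-norm loss and independence structure: an elementary proof of Lepski's oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepski (2013) proved a sup-norm oracle inequality for a kernel estimator on $\mathbb R^d$ that selects both a multi-bandwidth and a factorization of the density from the data. We give a short, self-contained proof for the same estimator under the same assumptions. The chaining theory behind the original proof is replaced by one union bound over an infinite lattice, and the independence structure is handled by one convolution identity. The argument also permits much smaller tuning constants and gives a remainder of order $n^{-1}$.

## 1. Introduction

Let $X_i=(X_{1,i},\dots,X_{d,i})$, $i=1,\dots,n$, be independent random vectors with a common density $f$ on $\mathbb R^d$. We assess an estimator $\widehat f$ by its sup-norm risk
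$$
R_n^{(q)}(\widehat f,f)=\big(\mathbb E_f\|\widehat f-f\|_\infty^q\big)^{1/q},\qquad q\ge1 .
$$
When the coordinates split into independent groups, estimating $f$ reduces to problems of lower dimension. Neither the grouping nor the smoothness of $f$ is assumed known.

Write $\mathcal I_d$ for the family of subsets of $\{1,\dots,d\}$ and $\mathfrak P$ for the family of its partitions. Empty products equal one. For $I\in\mathcal I_d$ let $x_I=(x_j)_{j\in I}$, and let $f_I$ be the density of $X_{I,i}=(X_{j,i})_{j\in I}$, obtained by integrating out the other variables. Put
$$
f_{\mathcal P}(x)=\prod_{I\in\mathcal P}f_I(x_I),\qquad
\mathfrak P(f)=\{\mathcal P\in\mathfrak P:\ f_{\mathcal P}\equiv f\}.
$$
The one-block partition always lies in $\mathfrak P(f)$.

**Collection of estimators.** We fix a kernel $\mathbf K:\mathbb R\to\mathbb R$.

**Assumption 1.** *The kernel $\mathbf K$ is symmetric, vanishes outside $[-1/2,1/2]$, has integral one, and is Lipschitz on $\mathbb R$ with constant $L$.*

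The norms $\mathrm k_1=\|\mathbf K\|_1$ and $\mathrm k_\infty=\|\mathbf K\|_\infty$ then satisfy
$$
1\le \mathrm k_1\le \mathrm k_\infty\le L/2, \tag{1.1}
$$
the last inequality because $\mathbf K(\pm1/2)=0$. For $h\in(0,1]^d$ and $I\in\mathcal I_d$ set
$$
V_{h_I}=\prod_{j\in I}h_j,\qquad K_{h_I}(u)=V_{h_I}^{-1}\prod_{j\in I}\mathbf K(u_j/h_j).
$$
The index $I$ is dropped when $I=\{1,\dots,d\}$. The candidate estimators are
$$
\widehat f_{h,\mathcal P}(x)=\prod_{I\in\mathcal P}\widetilde f_{h_I}(x_I),\qquad
\widetilde f_{h_I}(x_I)=\frac1n\sum_{i=1}^nK_{h_I}(X_{I,i}-x_I).
$$

Lepski (2013) constructed a rule for selecting $(h,\mathcal P)$, and Theorem 1 of that paper is the oracle inequality reproved here. The rule extends the bandwidth selector of Goldenshluger and Lepski (2011). Rebelles (2015a, 2015b) developed analogues for pointwise and $\mathbb L_p$ losses, and Lepski (2022) gives an abstract account of such rules.

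The main difficulty is to bound the kernel process, at a prescribed threshold, uniformly over the unbounded space and a continuum of anisotropic bandwidths. The original proof, which is the only one we know of, imports this bound from Theorem 9 of Lepski (2012). That theorem rests on a general chaining theory of upper functions. Related bounds of Giné and Guillou (2002), Einmahl and Mason (2005) and Kim et al. (2018) use Talagrand's inequality and entropy estimates. Our proof uses none of these results. It has three ingredients.

1. Markov's inequality, applied to $\cosh(tS)-1$ in place of $e^{tS}$, gives a tail bound for a sum $S$ that is *proportional to the second moment* of its terms. For kernel sums these bounds are summable over an infinite lattice, whatever the tails of $f$. One union bound therefore covers the whole space.
2. The rest of the analysis is deterministic on a single event. No moment bounds for the random thresholds are needed.
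3. Each auxiliary estimator in the rule is a candidate estimator convolved with a $d$-variate kernel. This removes the block-by-block comparison of two partitions.

Several ideas are borrowed. A Chernoff function vanishing at zero, combined with convexity, is the device behind the dimension-free matrix inequalities of Hsu, Kakade and Zhang (2012) and Minsker (2017); see also Tropp (2015, Chapter 7). Lemma 1 below is a scalar form of it. Discretization on a polynomially fine grid is classical on bounded domains. The comparison (3.6) is due to Goldenshluger and Lepski (2011). The use of $|\mathbf K|$ to calibrate the threshold and the elementary product bound in Lemma 2 follow Lepski (2013).

**Organization of the paper.** Section 2 recalls the selection rule, states the theorem and checks that it covers the original tuning. Section 3 derives the theorem from three auxiliary statements, which are proved in the Appendix.

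## 2. Oracle inequality

Fix $q\ge1$ and two tuning constants satisfying
$$
\Lambda\ge4\sqrt{(7d+2q)\,\mathrm k_\infty^d},\qquad \nu\ge d-1. \tag{2.1}
$$
The estimator of Lepski (2013) corresponds to one such pair; see Section 2.3. For $n\ge3$ define
$$
\mathcal H_n=\{h\in(0,1]^d:\ nV_h\ge4\Lambda^2\ln n\},
$$
$$
\mathbf f_n=\sup_{h\in\mathcal H_n}\max_{I\in\mathcal I_d}\Big\|\frac1n\sum_{i=1}^n|K_{h_I}(X_{I,i}-\cdot)|\Big\|_\infty,\qquad
\bar{\mathbf f}_n=1\vee2\mathbf f_n .
$$
The penalty is $U(h,\mathcal P)=\lambda\widehat A_n(h,\mathcal P)$, where
$$
\lambda=\Lambda d\,\bar{\mathbf f}_n^{\,\nu},\qquad
\widehat A_n(h,\mathcal P)=\sqrt{\frac{\bar{\mathbf f}_n\ln n}{nV(h,\mathcal P)}},\qquad
V(h,\mathcal P)=\min_{I\in\mathcal P}V_{h_I}.
$$
Let $\mathcal P\diamond\mathcal P'$ be the common refinement of two partitions. Its blocks are the nonempty sets $I\cap I'$ with $I\in\mathcal P$ and $I'\in\mathcal P'$. With $*$ denoting convolution, the auxiliary estimators are
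$$
\widehat f_{(h,\mathcal P),(\eta,\mathcal P')}(x)=\prod_{I\in\mathcal P\diamond\mathcal P'}\frac1n\sum_{i=1}^n[K_{h_I}*K_{\eta_I}](X_{I,i}-x_I).
$$
They are symmetric in the two pairs $(h,\mathcal P)$ and $(\eta,\mathcal P')$.

### 2.1. Selection procedure

Put
$$
\widehat\Delta_n(h,\mathcal P)=\sup_{\eta\in\mathcal H_n}\max_{\mathcal P'\in\mathfrak P}
\Big[\big\|\widehat f_{(h,\mathcal P),(\eta,\mathcal P')}-\widehat f_{\eta,\mathcal P'}\big\|_\infty-U(\eta,\mathcal P')\Big]_+ .
$$
Let $(\widehat h,\widehat{\mathcal P})$ be any measurable minimizer of $\widehat\Delta_n+U$ over $\mathcal H_n\times\mathfrak P$. The selected estimator is $\widehat f_{\widehat h,\widehat{\mathcal P}}$.

**Existence and measurability.** We assume $\mathcal H_n\neq\emptyset$ throughout. Otherwise there is nothing to select and the oracle bound is infinite. The set $\mathcal H_n$ is compact, $\mathfrak P$ is finite, and by Assumption 1 the criterion is jointly continuous in $h$ and the sample. A measurable minimizer therefore exists (Jennrich, 1969, Lemma 2).

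### 2.2. Main result

For $0<\mathbf f<\infty$ let $\mathbf F(\mathbf f)$ be the set of densities with $\max_{I\in\mathcal I_d}\|f_I\|_\infty\le\mathbf f$. Define the approximation error and the oracle risk by
$$
B(h,\mathcal P)=\max_{\mathcal P'\in\mathfrak P}\ \max_{I\in\mathcal P\diamond\mathcal P'}\|K_{h_I}*f_I-f_I\|_\infty,
$$
$$
\mathfrak R_n(f)=\inf_{h\in\mathcal H_n}\ \min_{\mathcal P\in\mathfrak P(f)}\bigg(B(h,\mathcal P)+\sqrt{\frac{\ln n}{nV(h,\mathcal P)}}\bigg).
$$
We also set $T=\mathrm k_1^d(1\vee\mathbf f)$ and $c=8\,(2\lceil4dL\rceil)^{2d}$.

**Theorem 1.** *Under Assumption 1 and (2.1), for all $n\ge3$, $0<\mathbf f<\infty$ and $f\in\mathbf F(\mathbf f)$,*
$$
\Big(\mathbb E_f\big\|\widehat f_{\widehat h,\widehat{\mathcal P}}-f\big\|_\infty^q\Big)^{1/q}\le\mathbf C_1\mathfrak R_n(f)+\mathbf C_2\,n^{-1},
$$
*where $\mathbf C_1=5\Lambda d\,\mathrm k_1^d(3T)^{\nu+1/2}$ and $\mathbf C_2=(1+\mathbf f)\,c^{1/q}$.*

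**Discussion.** With the original tuning, $\mathbf C_1$ and $\mathbf C_2$ depend only on $(q,d,\mathbf K,\mathbf f)$. Since $n^{-1}\le n^{-1/2}$, we recover Theorem 1 of Lepski (2013) in full. The proof also shows that the loss is at most $\mathbf C_1\mathfrak R_n(f)$ with probability at least $1-cn^{-2q}$.

As in that paper, the rule may be restricted to a subfamily $\bar{\mathfrak P}\subset\mathfrak P$ containing the one-block partition. The oracle then ranges over $\mathfrak P(f)\cap\bar{\mathfrak P}$, and our proof is unchanged.

### 2.3. The original tuning constants

We follow the October 2012 arXiv version of Lepski (2013). The rule there is the one above with
$$
\nu=\lfloor d^2/4\rfloor+1,\qquad \Lambda=\max_{1\le s\le d}\gamma_{2q}(s,\mathrm k_\infty).
$$
In particular, the constant $\mathfrak a^*$ defining its bandwidth set equals $(2\Lambda)^{-2}$. The function $\gamma_p$ is
$$
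\gamma_p(s,a)=4e\sqrt{2s\tau_p(s,a)\big[a+\tfrac{3L}2a^{s-1}\big]}+\tfrac{16e}3\Big(s\big[a+\tfrac{3L}2a^{s-1}\big]\vee8a\Big)\tau_p(s,a),
$$
where $\tau_p(s,a)$ is a sum of nonnegative terms, one of which is $s(2p+3)$.

Keeping only the first term of $\gamma_{2q}(d,\mathrm k_\infty)$ and using $L\ge2\mathrm k_\infty$, we get
$$
\Lambda^2\ge96e^2d^2(4q+3)\,\mathrm k_\infty^d\ge16(7d+2q)\,\mathrm k_\infty^d .
$$
Also $\nu\ge d^2/4\ge d-1$. Hence the original tuning satisfies (2.1).

**Remark 1.** Condition (2.1) admits far smaller thresholds. The original $\tau_p$ exceeds $234\,\delta_*^{-2}\ln2$, where $\delta_*<2\cdot10^{-4}$ is the least root of $8\pi^2\delta(1+\ln^2\delta)=1$. So the original $\Lambda$ always exceeds $10^{11}$. For $d=q=1$ and $\mathbf K(t)=2(1-2|t|)_+$, condition (2.1) allows $\Lambda=17$.

## 3. Proofs

Throughout, $n\ge3$ and $f\in\mathbf F(\mathbf f)$ are fixed. We abbreviate $\varkappa=\mathrm k_\infty^d$ and $m=7d+2q$, so that $\Lambda^2\ge16m\varkappa$. For all $h\in\mathcal H_n$ and $I\in\mathcal I_d$,
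$$
nV_{h_I}\ge nV_h\ge4\Lambda^2\ln n\ge m\varkappa\ln n\ge\varkappa\ge1. \tag{3.1}
$$

### 3.1. An upper function for the kernel process

The only probabilistic tool is the following inequality. The factor $\sigma^2/v$ is what permits a union bound over infinitely many points.

**Lemma 1.** *Let $Z_1,\dots,Z_n$ be i.i.d. with $|Z_i|\le1$. Put $S=\sum_{i=1}^n(Z_i-\mathbb EZ_i)$ and $\sigma^2=n\mathbb EZ_1^2$. If $\sigma^2\le v$ and $1\le z\le v$, then*
$$
\mathbb P\big\{|S|\ge2\sqrt{vz}\big\}\le4\,\frac{\sigma^2}{v}\,e^{-z}.
$$

For $\mathbf M\in\{\mathbf K,|\mathbf K|\}$, define $M_{h_I}$ from $\mathbf M$ as $K_{h_I}$ was defined from $\mathbf K$. Put
$$
\xi^{\mathbf M}_I(x,h)=\frac1n\sum_{i=1}^nM_{h_I}(X_{I,i}-x)-(M_{h_I}*f_I)(x),\qquad x\in\mathbb R^{I}.
$$
This field is centered because $\mathbf M$ is symmetric. Set
$$
G_0=\sup_{h\in\mathcal H_n}\max_{I\in\mathcal I_d}\big\||K_{h_I}|*f_I\big\|_\infty,\qquad G=1\vee G_0,\qquad
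\varepsilon_I(h)=\Lambda\sqrt{\frac{G\ln n}{nV_{h_I}}},
$$
and note that $G\le T$.

**Proposition 1.** *The event*
$$
\mathcal A=\Big\{\|\xi_I^{\mathbf M}(\cdot,h)\|_\infty\le\varepsilon_I(h)\ \text{ for all }h\in\mathcal H_n,\ I\in\mathcal I_d,\ \mathbf M\in\{\mathbf K,|\mathbf K|\}\Big\}
$$
*has probability at least $1-cn^{-2q}$.*

### 3.2. Proof of Theorem 1

#### 3.2.1. Auxiliary results

**Lemma 2.** *Let $\mathcal P,\mathcal P'\in\mathfrak P$ and $h,\eta\in(0,1]^d$.*

*(i) If the functions $g_I,g'_I$ on $\mathbb R^I$, $I\in\mathcal P$, are bounded in absolute value by $D\ge1$, then*
$$
\Big\|\prod_{I\in\mathcal P}g_I-\prod_{I\in\mathcal P}g_I'\Big\|_\infty\le dD^{d-1}\max_{I\in\mathcal P}\|g_I-g_I'\|_\infty .
$$

*(ii) $K_h*f_{\mathcal P}=\prod_{I\in\mathcal P}(K_{h_I}*f_I)$ and $\widehat f_{(h,\mathcal P),(\eta,\mathcal P')}=K_\eta*\widehat f_{h,\mathcal P\diamond\mathcal P'}$.*

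*(iii) If $\mathcal P\in\mathfrak P(f)$, then $f_{\mathcal P\diamond\mathcal P'}=f_{\mathcal P'}$.*

#### 3.2.2. Proof of the theorem

Steps $1^0$–$3^0$ are deterministic and take place on $\mathcal A$.

**$1^0$. The penalty dominates the noise.** By (3.1), $\varepsilon_I(h)\le\sqrt G/2\le G/2$. Taking $\mathbf M=|\mathbf K|$ in the definition of $\mathcal A$ gives $|\mathbf f_n-G_0|\le G/2$, and hence
$$
G\le\bar{\mathbf f}_n\le3G\le3T. \tag{3.2}
$$
The first inequality is trivial if $G=1$; otherwise $G=G_0\le2\mathbf f_n$.

In particular, $\widetilde f_{h_I}$ and $K_{h_I}*f_I$ are both bounded in absolute value by $\bar{\mathbf f}_n$. Taking $\mathbf M=\mathbf K$ shows that, for $I\in\mathcal P$, they differ by at most $\varepsilon_I(h)\le\Lambda\widehat A_n(h,\mathcal P)$. Since $\nu\ge d-1$, Lemma 2(i) and (ii) give
$$
\|\widehat f_{h,\mathcal P}-K_h*f_{\mathcal P}\|_\infty\le U(h,\mathcal P)\qquad\text{for all }h\in\mathcal H_n,\ \mathcal P\in\mathfrak P. \tag{3.3}
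$$

**$2^0$. The criterion at a true partition.** Fix $h\in\mathcal H_n$ and $\mathcal P\in\mathfrak P(f)$, and put
$$
\rho=U(h,\mathcal P)+dT^{d-1}B(h,\mathcal P).
$$
Let $\mathcal P'\in\mathfrak P$ be arbitrary and write $\mathcal Q=\mathcal P\diamond\mathcal P'$. Since $\mathcal Q$ refines $\mathcal P$ and all $h_j\le1$, we have $U(h,\mathcal Q)\le U(h,\mathcal P)$. Lemma 2 gives $\|K_h*f_{\mathcal Q}-f_{\mathcal Q}\|_\infty\le dT^{d-1}B(h,\mathcal P)$ and $f_{\mathcal Q}=f_{\mathcal P'}$. Together with (3.3) for $(h,\mathcal Q)$, this yields
$$
\|\widehat f_{h,\mathcal P\diamond\mathcal P'}-f_{\mathcal P'}\|_\infty\le\rho. \tag{3.4}
$$
By Lemma 2(ii), for every $\eta\in\mathcal H_n$,
$$
\widehat f_{(h,\mathcal P),(\eta,\mathcal P')}-\widehat f_{\eta,\mathcal P'}
=K_\eta*\big(\widehat f_{h,\mathcal P\diamond\mathcal P'}-f_{\mathcal P'}\big)+\big(K_\eta*f_{\mathcal P'}-\widehat f_{\eta,\mathcal P'}\big).
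$$
The first term has norm at most $\mathrm k_1^d\rho$ by (3.4). The second has norm at most $U(\eta,\mathcal P')$ by (3.3). Using also (3.4) with $\mathcal P'=\mathcal P$, we obtain
$$
\widehat\Delta_n(h,\mathcal P)\le\mathrm k_1^d\rho,\qquad\|\widehat f_{h,\mathcal P}-f\|_\infty\le\rho. \tag{3.5}
$$

**$3^0$. Comparison with the selected pair.** Write $\theta=(h,\mathcal P)$ and $\widehat\theta=(\widehat h,\widehat{\mathcal P})$. We use in turn the symmetry $\widehat f_{\theta,\widehat\theta}=\widehat f_{\widehat\theta,\theta}$, the definition of $\widehat\Delta_n$ and the minimality of $\widehat\theta$:
$$
\begin{aligned}
\|\widehat f_{\widehat\theta}-\widehat f_\theta\|_\infty
&\le\|\widehat f_{\theta,\widehat\theta}-\widehat f_{\widehat\theta}\|_\infty+\|\widehat f_{\widehat\theta,\theta}-\widehat f_\theta\|_\infty\\
&\le\widehat\Delta_n(\theta)+U(\widehat\theta)+\widehat\Delta_n(\widehat\theta)+U(\theta)\\
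&\le2\big[\widehat\Delta_n(\theta)+U(\theta)\big].
\end{aligned}\tag{3.6}
$$
With (3.5) this gives $\|\widehat f_{\widehat\theta}-f\|_\infty\le(2\mathrm k_1^d+3)\rho\le5\mathrm k_1^d\rho$. By (3.2),
$$
\rho\le\Lambda d\,(3T)^{\nu+1/2}\bigg(B(h,\mathcal P)+\sqrt{\frac{\ln n}{nV(h,\mathcal P)}}\bigg).
$$
Taking the infimum over $h\in\mathcal H_n$ and $\mathcal P\in\mathfrak P(f)$, we conclude that $\|\widehat f_{\widehat\theta}-f\|_\infty\le\mathbf C_1\mathfrak R_n(f)$ on $\mathcal A$.

**$4^0$. The complement of $\mathcal A$.** For every sample, (3.1) gives $\|\widehat f_{\widehat\theta}\|_\infty\le\varkappa/V_{\widehat h}\le n$. So the loss never exceeds $(1+\mathbf f)n$. By Minkowski's inequality and Proposition 1,
$$
R_n^{(q)}(\widehat f_{\widehat\theta},f)\le\mathbf C_1\mathfrak R_n(f)+(1+\mathbf f)\,n\,(cn^{-2q})^{1/q}=\mathbf C_1\mathfrak R_n(f)+\mathbf C_2n^{-1}.\qquad\blacksquare
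$$

## 4. Appendix

### 4.1. Proof of Lemma 1

Put $t=\sqrt{z/v}\le1$ and $w=\sigma^2/v\in[0,1]$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
$$
\mathbb Ee^{\pm tZ_1}\le1\pm t\,\mathbb EZ_1+t^2\mathbb EZ_1^2\le\exp\big(\pm t\,\mathbb EZ_1+t^2\mathbb EZ_1^2\big).
$$
By independence, $\mathbb Ee^{\pm tS}\le e^{t^2\sigma^2}=e^{wz}$. Convexity of $w\mapsto e^{wz}$ then gives
$$
\mathbb E[\cosh(tS)-1]\le e^{wz}-1\le w(e^z-1)\le we^z .
$$
The variable $\cosh(tS)-1$ is nonnegative. On $\{|S|\ge2\sqrt{vz}\}$ it is at least $e^{2z}/2-1\ge e^{2z}/4$, because $z\ge1$. Markov's inequality completes the proof. $\blacksquare$

### 4.2. Proof of Proposition 1

**$1^0$. One point.** Fix $\mathbf M$, $I$, $h\in\mathcal H_n$ and $x\in\mathbb R^I$. We apply Lemma 1 with
$$
Z_i=\varkappa^{-1}V_{h_I}M_{h_I}(X_{I,i}-x),\qquad v=\varkappa^{-1}nV_{h_I}G,\qquad z=m\ln n.
$$
Its hypotheses hold: $|Z_i|\le1$, $\sigma^2\le n\mathbb E_f|Z_1|\le v$ by the definition of $G$, and $1\le z\le v$ by (3.1). Moreover,
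$$
\xi_I^{\mathbf M}(x,h)=\frac{\varkappa S}{nV_{h_I}},\qquad
\frac{2\varkappa\sqrt{vz}}{nV_{h_I}}=2\sqrt{\frac{m\varkappa G\ln n}{nV_{h_I}}}\le\frac{\varepsilon_I(h)}2 .
$$
Since $v\ge1$ and $Z_1$ vanishes unless $|X_{I,1}-x|_\infty\le1/2$, the lemma gives
$$
\mathbb P_f\big\{|\xi_I^{\mathbf M}(x,h)|>\varepsilon_I(h)/2\big\}\le4n^{1-m}\,\mathbb P_f\big\{|X_{I,1}-x|_\infty\le1/2\big\}. \tag{4.1}
$$

**$2^0$. The lattice.** Let $N=\lceil4dL\rceil n^3$. A cube $y+[-1/2,1/2]^I$ contains at most $(N+1)^{|I|}\le(2N)^d$ points of $N^{-1}\mathbb Z^I$. Exchanging sum and expectation, we get
$$
\sum_{x\in N^{-1}\mathbb Z^I}\mathbb P_f\big\{|X_{I,1}-x|_\infty\le1/2\big\}\le(2N)^d .
$$
Now sum (4.1) over these $x$, the at most $N^d$ bandwidths in $\mathcal H_n\cap N^{-1}\mathbb Z^d$, the $2^d$ sets $I$ and the two choices of $\mathbf M$. The total is at most
$$
8(2N)^{2d}n^{1-m}=c\,n^{6d+1-m}\le c\,n^{-2q}.
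$$
Thus, with probability at least $1-cn^{-2q}$,
$$
|\xi_I^{\mathbf M}(x,h)|\le\varepsilon_I(h)/2\quad\text{for all }\mathbf M,\ I\text{ and all such lattice points }(x,h). \tag{4.2}
$$

**$3^0$. Rounding.** We show that (4.2) implies $\mathcal A$. Given $(x,h)\in\mathbb R^I\times\mathcal H_n$, round every coordinate *up* to a multiple of $1/N$ and call the result $(x',h')$. Then $h'\in\mathcal H_n$ and $\varepsilon_I(h')\le\varepsilon_I(h)$.

Fix $y\in\mathbb R^I$ and $j\in I$. The factor $r^{-1}\mathbf M(u)$, with $u=(y_j-t)/r$, is locally Lipschitz in $t$ and in $r>0$. Its derivatives in these variables are, almost everywhere,
$$
-r^{-2}\mathbf M'(u)\qquad\text{and}\qquad-r^{-2}\big[\mathbf M(u)+u\mathbf M'(u)\big].
$$
For $r\ge h_j$ both are at most $L/h_j^2$ in absolute value, because $|\mathbf M'|\le L$, $|u|\le1/2$ on the support of $\mathbf M$, and $|\mathbf M|\le L/2$ by (1.1). Each remaining factor of the product kernel is bounded by $\mathrm k_\infty/h_l$, $l\in I\setminus\{j\}$.

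Round the coordinates one at a time. Each of the at most $2d$ steps changes $M_{h_I}(y-x)$ by at most
$$
\frac{L\varkappa}{Nh_jV_{h_I}}\le\frac{Ln^2}N,
$$
where we used (3.1) for $I$ and for $\{j\}$. This bound is uniform in $y$, so it applies to both the empirical mean and its expectation. Therefore
$$
|\xi_I^{\mathbf M}(x,h)-\xi_I^{\mathbf M}(x',h')|\le\frac{4dLn^2}N\le\frac1n\le\frac{\varepsilon_I(h)}2,
$$
the last inequality because $\varepsilon_I(h)\ge\Lambda/\sqrt n$ and $\Lambda\ge2$. Together with (4.2) at $(x',h')$, this gives $|\xi_I^{\mathbf M}(x,h)|\le\varepsilon_I(h)$. $\blacksquare$

### 4.3. Proof of Lemma 2

(i) Replace $g_I$ by $g_I'$ one factor at a time. There are at most $d$ steps, and at each step the product of the other factors is bounded by $D^{d-1}$.

(ii) The kernel $K_\eta$ is a product over coordinates. For any partition $\mathcal Q$ and bounded measurable $g_I$, Fubini's theorem therefore gives
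$$
K_\eta*\prod_{I\in\mathcal Q}g_I=\prod_{I\in\mathcal Q}(K_{\eta_I}*g_I).
$$
For the first identity take $\eta=h$, $\mathcal Q=\mathcal P$ and $g_I=f_I$. For the second take $\mathcal Q=\mathcal P\diamond\mathcal P'$ and $g_I=\widetilde f_{h_I}$, and note that, since $\mathbf K$ is symmetric,
$$
K_{\eta_I}*\widetilde f_{h_I}=\frac1n\sum_{i=1}^n[K_{h_I}*K_{\eta_I}](X_{I,i}-\cdot).
$$

(iii) Let $I'\in\mathcal P'$. Integrating $f=\prod_{I\in\mathcal P}f_I$ over the variables outside $I'$ gives, by Tonelli's theorem, $f_{I'}=\prod_{I\in\mathcal P}f_{I\cap I'}$ at every point, with $f_\emptyset=1$. Multiply these identities over $I'\in\mathcal P'$. $\blacksquare$
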